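# A short proof of the vertex-cut formula for moment-angle manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gitler and López de Medrano conjectured a formula for the moment-angle manifold of a simple polytope with a vertex cut off. Chen, Fan and Wang proved it by isotoping an embedded torus to a standard position. We give a short, self-contained proof that avoids this step by imposing the defining equations in a different order. The method also proves the polytopal case of a conjecture of Fan and Wang on connected sums.

## 1. Introduction

Let $P$ be a simple polytope of dimension $n\ge2$ with $m$ facets, given by affine inequalities $h_1,\dots,h_m\ge0$. Its moment-angle manifold, with the standard smooth structure [BP, Ch. 6], is the intersection of quadrics
$$Z(P)=\{z\in\mathbb C^m:\ (|z_1|^2,\dots,|z_m|^2)\in(h_1,\dots,h_m)(P)\}.$$
The map $(t,x)\mapsto(t_i\sqrt{h_i(x)})_i$ identifies the usual quotient $(T^m\times P)/\!\sim$ with $Z(P)$.

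**Theorem 1** (Chen–Fan–Wang). *If $P_v$ is obtained from $P$ by cutting off a vertex $v$, then $Z(P_v)$ is diffeomorphic to*
$$\partial\big[(Z(P)\setminus\mathring D^{m+n})\times D^2\big]\ \#\ \mathop{\#}_{j=1}^{m-n}\binom{m-n}{j}\big(S^{j+2}\times S^{m+n-j-1}\big).$$

**Previous work.** Iterated vertex cuts of a simplex were understood up to homeomorphism through the work of McGavran [M]; see [BM, Theorem 6.3]. Gitler and López de Medrano [GL] conjectured Theorem 1 and proved it for $m<3n$, using the $h$-cobordism theorem. The only proof of the general case that I know is that of Chen, Fan and Wang [CFW], which is also the one cited in the recent paper [KP]. It has three ingredients:

1. An isotopy, built inductively in explicit coordinates, moves the torus $T^{m-n}\subset Z(P)$ lying over $v$ to a standard torus in a ball. This is the longest step.
2. A second induction computes the contribution of the standard torus.
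3. Three connected-sum identities are quoted from [GL, Lemmas 1 and 2].

**What is new.** We remove the first ingredient entirely. The manifold $Z(P)$ is obtained from a domain $Q\subset\mathbb C^n$ by *spinning* about its faces, one at a time. At the level of $Q$, cutting off $v$ just removes a round ball, and $Z(P_v)$ needs one more spin, about the resulting sphere. Spins commute, so we may do this spin first. Theorem 1 then follows from a single induction.

We also prove the identities we need, all from one local observation: a small cap at the boundary spins to a ball. The only outside result used is the disc theorem of Palais and Cerf [H, Ch. 8, §3]. It says that two orientation-preserving embeddings of $D^d$ in the interior of a connected oriented $d$-manifold differ by a diffeomorphism compactly supported in the interior. This is already needed to define connected sums.

**Credit for the ingredients.** The description of a spin by a quadratic equation is taken from [GL, §1]. The gyration $G$ defined below is due to González-Acuña (see [GL, FW]). Lemma 2 extends [GL, Lemma 2] to manifolds with corners, and the statement of Lemma 4 is part of [GL, Lemma 1]. An interchange of circle factors, and the resulting Pascal recursion, appear in [CFW, §3] for the standard torus in a sphere. Here we run that recursion directly on $Q$.

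## 2. Spinning

A *manifold* $M$ will be smooth, compact, connected, oriented, of dimension $d\ge2$, and possibly with corners. Its boundary is a union of finitely many labelled *faces* $F_i=f_i^{-1}(0)\neq\varnothing$. The *defining functions* $f_i\colon M\to[0,\infty)$ are smooth. If exactly $r$ of them vanish at a point, we require them to be the first $r$ coordinates of a chart in $[0,\infty)^r\times\mathbb R^{d-r}$ centred there.

A face may be disconnected, so two disjoint faces can be merged into one. The symbol $\cong$ denotes a diffeomorphism that respects the labels. Connected sums are formed in the interior, so $M\#N$ has the faces of both summands. We write $D$ for a disc of the appropriate dimension. Thus $M\#D$ is $M$ minus an open ball, with the extra face $\partial D$.

For a face $F$ with defining function $f$, and for $a\ge1$, the *spin* of $M$ about $F$ is
$$\sigma^a_FM=\{(x,w)\in M\times\mathbb R^a:\ |w|^2=f(x)\}.$$
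Away from $F$ this is a product with $S^{a-1}$. Near $F$ we get charts by replacing the coordinate $f$ with $w$. So $\sigma_F^aM$ is a manifold of dimension $d+a-1$. Its faces are the preimages of the other faces of $M$, and they keep their labels. We omit $a$ when $a=2$, and omit $F$ when $F=\partial M$.

Spins have four immediate properties.

**(S1)** Up to $\cong$, the spin is independent of $f$ and is unchanged if $M$ is replaced by $M'\cong M$. Indeed, any other defining function is $uf$ with $u$ smooth and positive, and we can rescale $w$ by $\sqrt u$.

**(S2)** Spins about different faces commute. Both orders give $\{(x,w,w'):|w|^2=f(x),\ |w'|^2=f'(x)\}$.

**(S3)** If $\partial M$ is the only face, then $\sigma M\cong\partial(M\times D^2)$. Indeed, let $f$ rise from $0$ to $1$ across a collar and equal $1$ elsewhere. Then $\{|w|^2\le f(x)\}$ is $M\times D^2$ with its corner rounded.

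**(S4)** Taking $f=1-|x|^2$ on $D^r$ gives $\sigma^aD^r=S^{r+a-1}$ and $\sigma^a(S^p\times D^r)=S^p\times S^{r+a-1}$.

Every spin has an orientation-reversing symmetry that preserves its faces, namely a reflection in $w$. So do discs and products of spheres. Orientations therefore do not matter when we add such summands.

The *gyration* of a manifold $N$ is
$$GN=\sigma_{\partial D}(D\#N).$$
It has the same face labels as $N$. If $N$ is closed, then $GN\cong\partial[(N\setminus\mathring D)\times D^2]$ by (S3). Spinning $D^d\#D^d\cong S^{d-1}\times[0,1]$ about one end gives
$$GD^d\cong S^{d-1}\times D^2.\tag{1}$$

**Lemma 2.** *Let $M$ and $N$ have dimension $d$. Let $F$ be a face of $M$, and let $E$ be a face of $N$ or be empty. Then*
$$\sigma^a_{F\cup E}(M\#N)\cong\sigma^a_FM\ \#\ \sigma^a_{\partial D\cup E}(D\#N).$$
*In particular,*
$$\sigma_F(M\#N)\cong\sigma_FM\ \#\ GN.\tag{2}$$

*Proof.* Take an oriented chart $(t,y)$, with $t=f$, centred at a point of $F$ lying on no other face. After rescaling $f$ and $y$, the chart contains the cap
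$$C=\{(t,y)\in[0,\infty)\times\mathbb R^{d-1}:\ t+|y|^2\le1\}.$$
The part of $\sigma_F^aM$ over $C$ is the standard ball $\{|w|^2+|y|^2\le1\}$.

Form the connected sum with $N$ at a fixed ball $B$ in the interior of $C$. Fix a smooth function $g$ on $C\#N$ that equals $t$ on $C\setminus B$ and is a defining function for $E$ on the rest (positive, if $E$ is empty). Extended by $f$, it is a defining function for $F\cup E$ in $M\#N$.

Hence $\sigma^a_{F\cup E}(M\#N)$ is obtained from $\sigma^a_FM$ by replacing the standard ball with
$$W=\{(x,w)\in(C\#N)\times\mathbb R^a:\ |w|^2=g(x)\},$$
which coincides with that ball near its boundary sphere. In other words,
$$\sigma^a_{F\cup E}(M\#N)\cong\sigma_F^aM\ \#\ \widehat W,$$
where $\widehat W$ is $W$ with a disc attached by the identity of this sphere. The manifold $\widehat W$ does not depend on $M$. To identify it, take $M=D$. Then $\sigma^a_FM$ is a standard sphere by (S4), so $\widehat W\cong\sigma^a_{\partial D\cup E}(D\#N)$. ∎

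## 3. Changing the order of two spins

**Lemma 3.** *If $F$ is a face of a $d$-manifold $M$, then*
$$\sigma_FGM\cong G\sigma_FM\ \#\ (S^3\times S^{d-1}).$$

*Proof.* Write $E$ for the face $\partial D$ of $M\#D$. By (S2) and two applications of (2),
$$\sigma_FGM\cong\sigma_E\sigma_F(M\#D)\cong\sigma_E(\sigma_FM\ \#\ GD)\cong G\sigma_FM\ \#\ \sigma_EGD.$$
By (1) and (S4), the last summand is $S^{d-1}\times S^3$. ∎

**Lemma 4.** *For $p,q\ge1$,*
$$G(S^p\times S^q)\cong(S^p\times S^{q+1})\ \#\ (S^{p+1}\times S^q).$$

*Proof.* Let $H=\{(t,y)\in D^{p+1}:t\ge0\}$ be a half-disc, and let $B$ be a small round ball in its interior. Give $A=H\setminus\mathring B$ two faces: the flat face $L=\{t=0\}$, and the union $F$ of the round face with $\partial B$. We spin $A$ by $\sigma_F^q$ and $\sigma_L$ in both orders.

*First $F$, then $L$.* We have $D^{p+1}\setminus\mathring B\cong S^p\times D^1$, so $\sigma^q(D^{p+1}\setminus\mathring B)\cong S^p\times S^q$. Choose the defining function to be $1-t^2-|y|^2$ outside a small neighbourhood of $B$. The part over $\{t\le0\}$ is then a hemisphere of $S^{p+q}$, which is a disc. Thus $\sigma_F^qA$ is $S^p\times S^q$ minus an open disc, and $\sigma_L\sigma_F^qA\cong G(S^p\times S^q)$.

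*First $L$, then $F$.* The spin $\sigma_LH\cong\{|w|^4+|y|^2\le1\}$ is a convex body with smooth boundary, so it is a disc $D^{p+2}$. Since $A\cong H\#D$, formulas (2) and (1) give $\sigma_LA\cong(S^p\times D^2)\#D^{p+2}$. The face $F$ is now the whole boundary, so Lemma 2 gives
$$\sigma^q_F\sigma_LA\cong\sigma^q(S^p\times D^2)\ \#\ \sigma^q(D^{p+2}\#D^{p+2}).$$
Since $D^{p+2}\#D^{p+2}\cong S^{p+1}\times D^1$, the summands are $S^p\times S^{q+1}$ and $S^{p+1}\times S^q$ by (S4). The two results agree by (S2). ∎

**Proposition 5.** *Let $F_1,\dots,F_k$ be distinct faces of a $d$-manifold $M$, and put $\Sigma_k=\sigma_{F_k}\cdots\sigma_{F_1}$. Then*
$$\Sigma_kGM\cong G\Sigma_kM\ \#\ \mathop{\#}_{j=1}^{k}\binom kj\big(S^{j+2}\times S^{d+k-j-1}\big).$$

*Proof.* The case $k=0$ is trivial. Apply $\sigma_{F_{k+1}}$ to the formula for $k$. By (2), this spins the first summand on the right and applies $G$ to each of the others. By Lemmas 3 and 4, the summands change as follows:
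$$G\Sigma_kM\ \longmapsto\ G\Sigma_{k+1}M\ \#\ (S^3\times S^{d+k-1}),$$
$$S^{j+2}\times S^{d+k-j-1}\ \longmapsto\ (S^{j+2}\times S^{d+k-j})\ \#\ (S^{j+3}\times S^{d+k-j-1}).$$
So for $1\le j\le k+1$, the product $S^{j+2}\times S^{d+k-j}$ occurs $\binom kj+\binom k{j-1}=\binom{k+1}j$ times. For $j=1$, the term $\binom k0$ comes from the first line. ∎

## 4. Proof of Theorem 1

Put $k=m-n$. The cutting hyperplane meets the $n$ edges at $v$ in interior points of those edges. Choose affine coordinates in which $v=0$ and these points are the basis vectors $e_1,\dots,e_n$. Then
$$P=\{x\in\mathbb R^n_{\ge0}:\ \ell_1(x),\dots,\ell_k(x)\ge0\},\qquad P_v=P\cap\{x_1+\dots+x_n\ge1\},$$
where the $\ell_j$ are affine functions with $\ell_j(0)=1$. Each $\ell_j$ is positive at $0,e_1,\dots,e_n$, and hence on the simplex they span. Define
$$\mu(z)=(|z_1|^2,\dots,|z_n|^2),\qquad Q=\mu^{-1}(P)\subset\mathbb C^n,\qquad f_j=\ell_j\circ\mu.$$

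The set $Q$ is compact and star-shaped about $0$. For $z\in Q$, the image of $d\mu_z$ is the common kernel of the $dx_i$ with $z_i=0$. Since $P$ is simple, these $dx_i$, together with the $d\ell_j$ for which $f_j(z)=0$, are linearly independent. Hence the corresponding $df_j$ are linearly independent at $z$. So $Q$ is a $2n$-manifold with $k$ nonempty faces $F_j=\{f_j=0\}$.

The closed unit ball $B$ lies in the interior of $Q$, and $\mu^{-1}(P_v)=Q\setminus\mathring B\cong Q\#D$. The new face has defining function $|z|^2-1$. By the definition of the moment-angle manifolds,
$$Z(P)=\{(z,w)\in\mathbb C^n\times\mathbb C^k:\ |w_j|^2=f_j(z),\ 1\le j\le k\}=\Sigma_kQ,$$
$$Z(P_v)=\{(z,w_0,w):\ |w_0|^2=|z|^2-1,\ \ |w_j|^2=f_j(z),\ 1\le j\le k\}\cong\Sigma_kGQ.$$
Apply Proposition 5 with $M=Q$. Here $d+k=m+n$, and $G\Sigma_kQ\cong\partial[(Z(P)\setminus\mathring D^{m+n})\times D^2]$ by (S3). This gives the formula of Theorem 1. ∎

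The proof also works for $n=1$, provided the redundant inequality $x_1\ge0$ is kept for $P_v$. That convention is needed for the dimensions in the formula to agree.

## 5. A by-product: connected sums of polytopes

This section is not needed for Theorem 1. A connected sum $P\#P'$ of simple $n$-polytopes is formed by cutting a vertex off each and gluing the two new facets, after projective transformations. Fan and Wang [FW, Conjecture 1.2] conjectured the following formula up to homeomorphism, in the wider setting of generalized homology spheres, and verified it on cohomology rings. We prove the polytopal case, up to diffeomorphism. I know of no earlier proof.

**Theorem 6.** *Let $P$ and $P'$ be simple $n$-polytopes, $n\ge2$, with $n+k$ and $n+k'$ facets. Put $\lambda_j=\binom{k+k'}j-\binom kj-\binom{k'}j$. For any connected sum $P\#P'$,*
$$Z(P\#P')\cong G^{k'}Z(P)\ \#\ G^kZ(P')\ \#\ \mathop{\#}_{j=2}^{k+k'}\lambda_j\big(S^{j+1}\times S^{2n+k+k'-j-1}\big).$$

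*Proof.* Place both polytopes as in §4, numbering the coordinates to match the gluing. Use primes for the objects belonging to $P'$. With $\Delta=\{u\in\mathbb R^n_{\ge0}:\sum u_i=1\}$, the connected sum is realized as
$$P\#P'=\{(u,\tau)\in\Delta\times\mathbb R:\ -\ell_i'(u)\le\tau\le\ell_j(u)\text{ for all }i,j\}.$$
Indeed, boundedness of $P$ and $P'$ forces $|\tau|<1$, and the projective maps $(u,\tau)\mapsto u/(1\mp\tau)$ identify the halves $\pm\tau\ge0$ with $P_v$ and $P'_{v'}$.

As in §4, $Z(P\#P')$ is obtained by spinning about all $k+k'$ faces of
$$Q''=\{(z,\tau)\in S^{2n-1}\times\mathbb R:\ (\mu(z),\tau)\in P\#P'\}.$$
The maps $(z,\tau)\mapsto z/\sqrt{1\mp\tau}$ identify the halves of $Q''$ with $Q\setminus\mathring B$ and $Q'\setminus\mathring B$, glued by the identity of $S^{2n-1}$. Since $z_1\mapsto\bar z_1$ reverses the orientation of $Q'$, we have $Q''\cong Q\#Q'$. Spin first about the faces of $Q'$ and then about those of $Q$. By (2),
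$$Z(P\#P')\cong\Sigma_k\big(G^{k'}Q\ \#\ Z(P')\big)\cong\Sigma_kG^{k'}Q\ \#\ G^kZ(P').$$

It remains to move $\Sigma_k$ past $G^{k'}$. Applying (2) to $(D\#M)\#N$ shows that $G(M\#N)\cong GM\#GN$. In each dimension, record a connected sum of sphere products by a polynomial, letting $t^j$ stand for the product with first factor $S^{j+1}$. By Lemma 4, $G$ multiplies this polynomial by $1+t$. By Proposition 5, moving $\Sigma_k$ past one $G$ creates the summands $t\big((1+t)^k-1\big)$. So $\Sigma_kG^{k'}Q$ is the connected sum of $G^{k'}Z(P)$ and the sphere products recorded by
$$t\big((1+t)^k-1\big)\sum_{i=0}^{k'-1}(1+t)^i=\big((1+t)^k-1\big)\big((1+t)^{k'}-1\big)=\sum_{j\ge2}\lambda_jt^j.$$
This is the stated formula. ∎

## References

Numbering in [CFW] and [FW] refers to the arXiv versions.

[BM] F. Bosio and L. Meersseman, *Real quadrics in $\mathbb C^n$, complex manifolds and convex polytopes*, Acta Math. 197 (2006), 53–127.

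[BP] V. M. Buchstaber and T. E. Panov, *Toric Topology*, Math. Surveys Monogr. 204, Amer. Math. Soc., 2015.

[CFW] L. Chen, F. Fan and X. Wang, *The topology of the moment-angle manifolds: on a conjecture of S. Gitler and S. López*, arXiv:1406.6756; Sci. China Math. 63 (2020).

[FW] F. Fan and X. Wang, *On the cohomology of moment-angle complexes associated to Gorenstein\* complexes*, arXiv:1508.00159.

[GL] S. Gitler and S. López de Medrano, *Intersections of quadrics, moment-angle manifolds and connected sums*, Geom. Topol. 17 (2013), 1497–1534; arXiv:0901.2580.

[H] M. W. Hirsch, *Differential Topology*, Grad. Texts in Math. 33, Springer, 1976.

[KP] V. Kovyrshina and T. Panov, *New families of moment-angle manifolds diffeomorphic to connected sums of products of spheres*, arXiv:2609.19945.

[M] D. McGavran, *Adjacent connected sums and torus actions*, Trans. Amer. Math. Soc. 251 (1979), 235–254.
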